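\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}
\newcommand{\wD}{\widetilde{\mathcal D}}
\newcommand{\tp}{\widetilde\psi}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\GO}{\mathring{\mathcal G}^\eta_0(\beta,\gamma)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{\bf\Large A Short Proof of the Wavelet Characterization of Besov and
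Triebel--Lizorkin Spaces on Spaces of Homogeneous Type
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35;
Secondary 42C40, 42B25, 30L99.\endgraf
{\it Key words and phrases.} space of homogeneous type, Besov space,
Triebel--Lizorkin space, wavelet, approximation of the identity, absorption.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
He, Wang, Yang, and Yuan proved that the Besov and Triebel--Lizorkin spaces on a
space of homogeneous type, defined by an approximation of the identity with
exponential decay, are characterized by Auscher--Hyt\"onen wavelets. This article
gives a short proof of their theorem which needs no discrete Calder\'on reproducing
formula, no Calder\'on--Zygmund theory, and no inversion of an operator. The theorem
is deduced from two pointwise inequalities, valid for every distribution and free of
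the indices $s$, $p$, and $q$. Apart from the cubes and the wavelets in the
statement, only the maximal inequalities of Hardy--Littlewood and Fefferman--Stein
are quoted. The proof gives a larger range of indices under weaker assumptions on the
kernels, and it also covers the inhomogeneous spaces.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{s1}

On Euclidean spaces, the scales $B^s_{p,q}$ and $F^s_{p,q}$ grew out of the work of
Nikol'ski\u{\i}, Besov, Lizorkin, Triebel, and Peetre; see \cite{tri83}. Their
description by the size of a sequence of coefficients is due to Frazier and Jawerth
\cite{fj90} for the $\varphi$-transform, and is presented by Meyer \cite{mey92} for
orthonormal wavelets.

Our setting is that of Coifman and Weiss \cite{cw71}. A \emph{quasi-metric} on a set
$X$ is a symmetric function $d:X\times X\to[0,\infty)$ which vanishes exactly on the
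diagonal and satisfies $d(x,z)\le A_0[d(x,y)+d(y,z)]$ for a fixed $A_0\ge1$. Let
$B(x,r):=\{y\in X:\ d(x,y)<r\}$. The triple $(X,d,\mu)$ is a \emph{space of
homogeneous type} if $V_r(x):=\mu(B(x,r))$ is always positive and finite and, for
some $C,\omega\in(0,\infty)$,
\begin{equation}\label{eq-doub}
V_{\lambda r}(x)\le C\lambda^\omega V_r(x)
\qquad(x\in X,\ r>0,\ \lambda\ge1).
\end{equation}
The infimum $\omega_0$ of all such $\omega$ is the \emph{upper dimension} of $X$. We
keep the standing assumptions of \cite{hwyy21}: the balls centered at a point form a
basis of open neighborhoods of it, and $\mu$ is Borel regular and nonatomic.

Besov and Triebel--Lizorkin spaces were studied by Han and Sawyer \cite{hs94} when
$\mu$ is Ahlfors regular, and by Han et al.\ \cite{hmy08} when $\mu$ is reverse
doubling. The general case became accessible when Auscher and Hyt\"onen \cite{ah13}
constructed H\"older continuous orthonormal wavelets on $X$. Han et al.\ \cite{hlw18}
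expanded test functions and distributions in these wavelets, and Han et al.\
\cite{hhhlp21} defined Besov and Triebel--Lizorkin spaces by wavelet coefficients. In
another direction, He et al.\ \cite{hlyy19} introduced approximations of the identity
with exponential decay (for short, exp-ATIs), and Wang et al.\ \cite{whhy21} defined
such spaces by the functions $Q_kf$, where $\{Q_k\}_{k\in\zz}$ is an exp-ATI. The
main theorem of He, Wang, Yang, and Yuan \cite[Theorem 3.2]{hwyy21} says that the two
definitions agree.

The proof in \cite{hwyy21} rests on two substantial results. One is the discrete
Calder\'on reproducing formula \cite[Theorem 5.11]{hlyy19}. The other is the fact
that the spaces do not depend on the exp-ATI, which \cite{whhy21} derives from that
formula through a Plancherel--P\'olya inequality. The formula is the outcome of
\cite[Sections 3--5]{hlyy19}. There one proves that certain Calder\'on--Zygmund
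operators are bounded on test functions, checks that two remainders are operators of
this kind with small constants, and sums a Neumann series. Discrete reproducing
formulae have remained the basic tool in later work such as \cite{awyy23,hyz26}.
Recently, Li et al.\ \cite[Section 6]{llww26} compared the $L^1$ norms of an area
function and of the wavelet square function directly, but they use averages built
from the same splines as the wavelets. This suggests the following question.

\begin{question}\label{q1}
Can the wavelet characterization be proved directly from the definition of an
arbitrary exp-ATI, for all the indices and all the distributions in \cite{hwyy21}?
\end{question}

We show that it can. Given a distribution $f$, consider three sequences of functions
on $X$: the step functions $a_k$ formed by its wavelet coefficients, the functions
$u_k:=|Q_kf|$, and the step functions $b_k$ formed by the infima of $u_k$ over small
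cubes. We use explicit positive operators $T_\sigma$ with $T_\sigma T_\tau\ls T_\sigma$
for $\sigma<\tau$. The identity $\sum_kQ_k=\mathrm{Id}$ and the regularity of $Q_k$
give, respectively,
$$
a\le C_{(\varepsilon)}T_\tau u+\varepsilon T_\tau a
\qquad\text{and}\qquad u\le b+\varepsilon' T_\tau a,
$$
with $\varepsilon$ and $\varepsilon'$ as small as we wish. Testing $f$ on signed sums
of wavelets shows that $T_\sigma a$ is finite everywhere. We may therefore apply
$T_\sigma$ and absorb the errors, which yields $T_\sigma a\ls T_\sigma b$ pointwise.
The indices $s$, $p$, and $q$ enter only afterwards, through one maximal estimate.

Several ingredients have a history. Separating near from distant scales is Coifman's
idea (see \cite{djs85}), and the passage to small subcubes is used in
\cite{fj90,hmy08,hlw18,hlyy19}. Lemmas \ref{lem-comp} and \ref{lem-max} below are
versions of the composition and the boundedness of almost diagonal matrices in
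\cite{fj90} (for the boundedness on $X$, see \cite[Section 4]{hwyy21}), and Lemma
\ref{lem-ao}(i) is the usual almost orthogonality estimate. The expansion in Lemma
\ref{lem-fin} is a case of \cite[Theorem 3.4]{hlw18}, and measuring test functions by
their wavelet coefficients is familiar from \cite{mey98}. Absorbing a majorant once
it is known to be finite is the method of Peetre \cite{pee75}, Str\"omberg and
Torchinsky \cite{st89}, and Rychkov \cite{ryc99}. The contribution of this article is
to carry out the absorption for the majorant $T_\sigma a$, which makes the
reproducing formula unnecessary. All the lemmas just mentioned are proved here.

Section \ref{s2} collects the definitions and the quoted results. Section \ref{s3}
answers Question \ref{q1}, and Section \ref{s4} treats the inhomogeneous spaces.

We end with some notation. Let $\nn:=\{1,2,\ldots\}$ and $\zz_+:=\nn\cup\{0\}$. The
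symbols $\wedge$ and $\vee$ stand for the minimum and the maximum, and $t_+:=t\vee0$.
We write $A\ls B$ if $A\le CB$, where $C$ may depend on $X$, the wavelets, the
exp-ATI, and the fixed exponents, but not on points, levels, or functions; $A\sim B$
means $A\ls B\ls A$. Further dependence is indicated as in $C_{(N)}$. Inequalities
between sequences of functions hold at every level and every point. Finally,
$\pair{g}{h}:=\int_Xgh\,d\mu$, $m_E(g):=[\mu(E)]^{-1}\int_Eg\,d\mu$, and
$$
P_L(x,y;r):=\frac1{V_{r+d(x,y)}(x)}\left[\frac r{r+d(x,y)}\right]^L
\qquad(x,y\in X,\ L,r>0).
$$
This quantity decreases in $L$. By \eqref{eq-doub}, it is comparable to the one with
the same name in \cite{hwyy21}.

\section{Preliminaries}\label{s2}

We start with the dyadic cubes of \cite[Theorem 2.2]{hk12} and the wavelets of
\cite[Theorem 7.1]{ah13}, built on the same nested sets of reference points.

\begin{lemma}\label{lem-wave}
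Fix a sufficiently small $\delta\in(0,1)$. There are $c,C,\nu\in(0,\infty)$,
$\vartheta\in(0,1]$, and $\eta\in(0,1)$ with the following properties.
\begin{enumerate}
\item For any $k\in\zz$, there is a countable Borel partition $\CD_k$ of $X$, refined
by $\CD_{k+1}$, such that each cube $S\in\CD_k$ has a center $x_S$ with
$B(x_S,c\delta^k)\subset S\subset B(x_S,C\delta^k)$.
\item Let $\wD_k$ consist of the cubes in $\CD_{k+1}$ whose centers are not centers
of cubes in $\CD_k$. For any $I\in\wD_k$, there is a real function $\psi_I$ with
integral zero such that, if $0<d(y,y')\le\delta^k$,
\begin{equation}\label{eq-wave}
|\psi_I(y)|,\quad
\frac{|\psi_I(y)-\psi_I(y')|}{[d(y,y')/\delta^k]^\eta}
\ \le\ \frac C{\sqrt{\mu(I)}}
\exp\left\{-\nu\left[\frac{d(x_I,y)}{\delta^k}\right]^\vartheta\right\},
\end{equation}
the bound for $|\psi_I(y)|$ being valid for all $y\in X$. If $\mu(X)=\infty$, these
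functions form an orthonormal basis of $L^2(X)$.
\end{enumerate}
\end{lemma}

A cube always carries its level with it. In the notation of \cite{hwyy21},
$I=Q_\alpha^{k+1}$ and $\psi_I=\psi_\alpha^k$ with $\alpha\in\CG_k$. We put
$\tp_I:=[\mu(I)]^{-1/2}\psi_I$ and keep $\delta$ and $\eta$ fixed from now on. Next
come the test functions of \cite{hmy08}.

\begin{definition}\label{def-test}
Fix $x_0\in X$ and let $\beta,\gamma\in(0,\eta]$. The norm
$\|\phi\|_{\CG(\beta,\gamma)}$ is the least $C$ such that
$$
|\phi(y)|\le CP_\gamma(x_0,y;1)\quad\text{and}\quad
|\phi(y)-\phi(y')|\le C\left[\frac{d(y,y')}{1+d(x_0,y)}\right]^\beta P_\gamma(x_0,y;1)
$$
whenever $d(y,y')\le(2A_0)^{-1}[1+d(x_0,y)]$. The functions of finite norm form the
Banach space $\CG(\beta,\gamma)$, and those with integral zero form
$\mathring\CG(\beta,\gamma)$. The closures of $\CG(\eta,\eta)$ and
$\mathring\CG(\eta,\eta)$ in $\CG(\beta,\gamma)$ are denoted by
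$\CG_0^\eta(\beta,\gamma)$ and $\GO$. Elements of their duals are called
\emph{distributions}.
\end{definition}

Test functions are continuous, and $\CG(\beta,\gamma)$ embeds continuously into
$L^2(X)$.

\begin{definition}\label{def-ati}
A sequence $\{Q_k\}_{k\in\zz}$ of bounded integral operators on $L^2(X)$, with
kernels $Q_k(x,y)$, is an \emph{exp-ATI} if the following holds for some
$C,\nu\in(0,\infty)$ and $\vartheta\in(0,1]$. With
$$
E_k(x,y):=\frac C{\sqrt{V_{\delta^k}(x)V_{\delta^k}(y)}}
\exp\left\{-\nu\left[\frac{d(x,y)}{\delta^k}\right]^\vartheta\right\},
$$
and for all $k\in\zz$ and all points with $d(x,x')\le\delta^k$ and
$d(y,y')\le\delta^k$,
\begin{enumerate}
\item $\sum_{j\in\zz}Q_jg=g$ in $L^2(X)$ for any $g\in L^2(X)$;
\item $|Q_k(x,y)|\le E_k(x,y)$;
\item $|Q_k(x,y)-Q_k(x',y)|+|Q_k(y,x)-Q_k(y,x')|\le[d(x,x')/\delta^k]^\eta E_k(x,y)$;
\item $|Q_k(x,y)-Q_k(x',y)-Q_k(x,y')+Q_k(x',y')|
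\le[d(x,x')d(y,y')/\delta^{2k}]^\eta E_k(x,y)$;
\item $Q_k(x,\cdot)$ and $Q_k(\cdot,x)$ have integral zero.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem-ati}
In \cite{hlyy19,hwyy21}, $E_k$ contains one more factor, which is at most $1$ and
decays with the distance from $x$ and $y$ to the centers of the cubes in $\wD_k$. It
serves there as a substitute for reverse doubling. We do not need it, and every
exp-ATI in the sense of those articles satisfies Definition \ref{def-ati}.
\end{remark}

The next lemma lists the elementary properties of $P_L$.

\begin{lemma}\label{lem-P}
Let $L,r,t\in(0,\infty)$ and $x,y\in X$.
\begin{enumerate}
\item $P_L(x,y;r)$ changes by at most a bounded factor if $x$ and $y$ are
interchanged, if either is moved by a distance $\ls r$, or if $r$ is replaced by a
comparable number. If $r\le t$, then $P_L(x,y;t)\le(t/r)^LP_L(x,y;r)$.
\item For any measurable $g\ge0$,
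$\int_XP_L(x,z;r)g(z)\,d\mu(z)\ls\sum_{l=0}^\infty2^{-lL}m_{B(x,2^lr)}(g)$. In
particular, $\int_XP_L(x,z;r)\,d\mu(z)\ls1$.
\item $\int_XP_L(x,z;r)P_L(z,y;t)\,d\mu(z)\ls P_L(x,y;r\vee t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition and \eqref{eq-doub}. For (ii), split $X$
into $B(x,r)$ and the annuli $B(x,2^lr)\setminus B(x,2^{l-1}r)$. In (iii), we may
assume by (i) that $t\le r$. For any $z$, one of $r+d(x,z)$ and $d(z,y)$ is at least
$[r+d(x,y)]/(2A_0)$. The corresponding factor of the integrand is then
$\ls P_L(x,y;r)$, and the other factor has integral $\ls1$.
\end{proof}

By (i), $P_L(\cdot,\cdot;\delta^k)$ is comparable to a kernel that is constant on
products of cubes in $\CD_k$. Since only its order of magnitude matters, questions of
joint measurability do not arise below.

Let $\CM g(x):=\sup_{B\ni x}m_B(|g|)$, the supremum being over balls, and let
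$\CM_\rho g:=[\CM(|g|^\rho)]^{1/\rho}$. The last result we quote in this section
consists of the Hardy--Littlewood inequality \cite{cw71} and the Fefferman--Stein
inequality \cite{gly09} on $X$, applied with the exponents $p/\rho$ and $q/\rho$.

\begin{lemma}\label{lem-fs}
If $0<\rho<p\le\infty$, then $\|\CM_\rho g\|_{L^p(X)}\ls\|g\|_{L^p(X)}$. If also
$p<\infty$ and $\rho<q\le\infty$, then
$\|\,\|\{\CM_\rho g_k\}_k\|_{\ell^q}\|_{L^p(X)}\ls\|\,\|\{g_k\}_k\|_{\ell^q}\|_{L^p(X)}$.
\end{lemma}

\section{Wavelet characterization of homogeneous spaces}\label{s3}

Throughout this section, $\mu(X)=\infty$, $\{Q_k\}_{k\in\zz}$ is an exp-ATI, and
$\beta,\gamma\in(0,\eta)$. For a sequence $g=\{g_k\}_k$ of measurable functions, let
$$
\|g\|_{\ell^q_s(L^p)}:=\left[\sum_k\delta^{-ksq}\|g_k\|_{L^p(X)}^q\right]^{1/q}
\quad\text{and}\quad
\|g\|_{L^p(\ell^q_s)}:=\left\|\left[\sum_k\delta^{-ksq}|g_k|^q\right]^{1/q}\right\|_{L^p(X)}.
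$$
Here and below, a sum becomes a supremum when its exponent is infinite.

\begin{definition}\label{def-btl}
For $f\in(\GO)'$, let $Q_kf(x):=\pair f{Q_k(x,\cdot)}$,
$$
\|f\|_{\dot B^s_{p,q}(X)}:=\|\{Q_kf\}_{k\in\zz}\|_{\ell^q_s(L^p)},
\quad\text{and}\quad
\|f\|_{\dot F^s_{p,q}(X)}:=\|\{Q_kf\}_{k\in\zz}\|_{L^p(\ell^q_s)}.
$$
The \emph{Besov space} $\dot B^s_{p,q}(X)$ and the \emph{Triebel--Lizorkin space}
$\dot F^s_{p,q}(X)$ consist of those $f\in(\GO)'$ for which the respective quantity
is finite.
\end{definition}

The main result reads as follows.

\begin{theorem}\label{thm-main}
Let $p,q\in(0,\infty]$. The following equivalences hold for all $f\in(\GO)'$, with
constants independent of $f$. In particular, their two sides are finite together.
\begin{enumerate}
\item If $\omega_0(\frac1p-1)_+-\eta<s<\eta$, then
$$
\|f\|_{\dot B^s_{p,q}(X)}\sim\left\{\sum_{k\in\zz}\delta^{-ksq}
\left[\sum_{I\in\wD_k}[\mu(I)]^{1-p/2}|\pair f{\psi_I}|^p\right]^{q/p}\right\}^{1/q}.
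$$
\item If $p<\infty$ and $\omega_0(\frac1{p\wedge q}-1)_+-\eta<s<\eta$, then
$$
\|f\|_{\dot F^s_{p,q}(X)}\sim\left\|\left\{\sum_{k\in\zz}\delta^{-ksq}\sum_{I\in\wD_k}
\left[\frac{|\pair f{\psi_I}|}{\sqrt{\mu(I)}}\one_I\right]^q\right\}^{1/q}\right\|_{L^p(X)}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-range}
Let $p_*:=p$ in (i) and $p_*:=p\wedge q$ in (ii). The hypotheses of
\cite[Theorem 3.2]{hwyy21} include $|s|<\beta\wedge\gamma$ and
$$
p_*>\max\left\{\frac{\omega_0}{\omega_0+(\beta\wedge\gamma)},
\frac{\omega_0}{\omega_0+s+(\beta\wedge\gamma)}\right\}.
$$
They imply $s<\eta$ and $\omega_0(1/p_*-1)_+<s+\eta$, so Theorem \ref{thm-main}
contains that theorem. When $s>0$, it also admits values
$p_*\le\omega_0/(\omega_0+\eta)$. We impose no relation between $(\beta,\gamma)$ and
$(s,p,q)$, because the two quasi-norms are compared on one fixed space of
distributions.
\end{remark}

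The proof is organized around one family of positive operators. For $\sigma>0$,
$i,j\in\zz$, and $x,y\in X$, let
\begin{equation}\label{eq-K}
K^\sigma_{i,j}(x,y):=\delta^{|i-j|\sigma}P_{2\sigma}(x,y;\delta^{i\wedge j})
=\frac1{V_D(x)}\left(\frac{\delta^{i+j}}{D^2}\right)^\sigma,
\quad\text{where } D:=\delta^{i\wedge j}+d(x,y).
\end{equation}
For a sequence $g=\{g_j\}_j$ of non-negative measurable functions, let
$$
(T_\sigma g)_i(x):=\sum_j\int_XK^\sigma_{i,j}(x,y)g_j(y)\,d\mu(y)\in[0,\infty].
$$
Both $K^\sigma$ and $T_\sigma$ decrease in $\sigma$. Replacing $(x,i)$ by $(x_0,0)$
changes $D$ and $V_D(x)$ by factors which are bounded, above and below, uniformly in
$(y,j)$. Hence
\begin{equation}\label{eq-base}
K^\sigma_{i,j}(x,y)\le C_{(x,i)}K^\sigma_{0,j}(x_0,y).
\end{equation}

\begin{lemma}\label{lem-comp}
If $0<\sigma<\tau$, then $T_\sigma T_\tau g\ls T_\sigma g$ for any $g\ge0$.
\end{lemma}

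\begin{proof}
Let $n:=[(i\wedge j)-k]_+$, so that $|i-k|+|k-j|\ge|i-j|+2n$. By
$P_{2\tau}\le P_{2\sigma}$ and by (iii) and (i) of Lemma \ref{lem-P},
\begin{align*}
\int_XK^\sigma_{i,k}(x,z)K^\tau_{k,j}(z,y)\,d\mu(z)
&\ls\delta^{|i-k|\sigma+|k-j|\tau}P_{2\sigma}(x,y;\delta^{i\wedge j\wedge k})\\
&\le\delta^{|i-k|\sigma+|k-j|\tau-2n\sigma}P_{2\sigma}(x,y;\delta^{i\wedge j})
\le\delta^{|k-j|(\tau-\sigma)}K^\sigma_{i,j}(x,y).
\end{align*}
Summing over $k$ and using the Tonelli theorem, we obtain the lemma.
\end{proof}

We treat wavelets and kernels together by means of the following notion.

\begin{definition}\label{def-bump}
Let $\tau\in(0,1)$ and $k\in\zz$. A function $\phi$ is \emph{$(\tau,k)$-dominated} by
a function $w$ if, for all $y,y'\in X$,
$$
|\phi(y)|\le w(y)\quad\text{and}\quad
|\phi(y)-\phi(y')|\le\left[\frac{d(y,y')}{\delta^k}\right]^\tau[w(y)+w(y')].
$$
It is a \emph{$(\tau,L)$-bump at $(x,k)$} if it has integral zero and is
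$(\tau,k)$-dominated by $P_L(x,\cdot;\delta^k)$.
\end{definition}

The first inequality implies the second when $d(y,y')\ge\delta^k$. So the second has
to be checked only for $d(y,y')\le\delta^k$, and domination persists when $\tau$ is
decreased. By \eqref{eq-doub}, exponential decay absorbs powers of the distance and
ratios of volumes; for instance, $E_k(x,y)\ls P_4(x,y;\delta^k)$. Thus Lemma
\ref{lem-wave} and Definition \ref{def-ati} show that, up to a uniform constant
factor, the following are $(\eta,4)$-bumps:
\begin{itemize}
\item[(B1)] $\tp_I$ at $(x_I,i)$, for $I\in\wD_i$;
\item[(B2)] $Q_k(x,\cdot)$ and $Q_k(\cdot,x)$ at $(x,k)$;
\item[(B3)] $Q_k(x,\cdot)-Q_k(x',\cdot)$ and $Q_k(\cdot,x)-Q_k(\cdot,x')$, each
divided by $[d(x,x')/\delta^k]^\eta$, at $(x,k)$, for $0<d(x,x')\le\delta^k$.
\end{itemize}

\begin{lemma}\label{lem-ao}
\begin{enumerate}
\item If $L>1$ and $\phi$ and $\theta$ are $(\tau,L)$-bumps at $(x,k)$ and $(y,j)$,
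respectively, then
$|\pair\phi\theta|\ls\delta^{|k-j|\tau}P_{L-1}(x,y;\delta^{k\wedge j})$. In
particular, $|\pair\phi\theta|\ls K^\tau_{k,j}(x,y)$ when $L\ge3$.
\item If $\tau\in(0,\eta)$, $I\in\wD_i$, and $J\in\wD_j$, then
$|\pair{Q_k\tp_J}{\tp_I}|\ls\delta^{|k-i|(\eta-\tau)}K^\tau_{i,j}(x_I,x_J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $j\ge k$. Since $\theta$ has integral zero and
$[d(y,z)/\delta^j]^\tau P_L(y,z;\delta^j)\le P_{L-1}(y,z;\delta^j)$, we have
\begin{align*}
|\pair\phi\theta|&\le\int_X|\phi(z)-\phi(y)||\theta(z)|\,d\mu(z)\\
&\le\delta^{(j-k)\tau}\int_X\left[P_{L-1}(x,z;\delta^k)+P_{L-1}(x,y;\delta^k)\right]
P_{L-1}(y,z;\delta^j)\,d\mu(z),
\end{align*}
and Lemma \ref{lem-P} gives (i).

For (ii), let $h(y):=\pair{\tp_I}{Q_k(\cdot,y)}$. By the Fubini theorem, $h$ has
integral zero and $\pair{Q_k\tp_J}{\tp_I}=\pair h{\tp_J}$. Pairing (B1) with (B2) and
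with (B3) in (i), we see that $h$ is $(\eta,k)$-dominated, and hence
$(\tau,k)$-dominated, by $C\delta^{|k-i|\eta}P_3(x_I,\cdot;\delta^{i\wedge k})$. As
$\delta^k=\delta^{(k-i)_+}\delta^{i\wedge k}$, it follows that $h$ is
$C\delta^{|k-i|\eta-(k-i)_+\tau}$ times a $(\tau,3)$-bump at $(x_I,i\wedge k)$. A
second use of (i) yields
$$
|\pair h{\tp_J}|\ls\delta^{|k-i|\eta-(k-i)_+\tau}K^\tau_{i\wedge k,j}(x_I,x_J).
$$
Finally, $K^\tau_{i\wedge k,j}\le\delta^{-(i-k)_+\tau}K^\tau_{i,j}$, because $D$ in
\eqref{eq-K} does not decrease when $i$ is replaced by $i\wedge k$. This proves (ii).
\end{proof}

With a distribution $f$ we associate the sequence $a=\{a_j\}_j$ given by
$$
a_j:=\sum_{J\in\wD_j}|\pair f{\tp_J}|\one_J.
$$
The right-hand sides in Theorem \ref{thm-main} are exactly $\|a\|_{\ell^q_s(L^p)}$
and $\|a\|_{L^p(\ell^q_s)}$. In what follows, $\sum_J$ runs over all wavelet cubes,
and $j$ is the index with $J\in\wD_j$. By Lemma \ref{lem-P}(i),
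\begin{equation}\label{eq-disc}
(T_\sigma a)_i(x)\sim\sum_J\mu(J)K^\sigma_{i,j}(x,x_J)|\pair f{\tp_J}|.
\end{equation}
The next lemma is the only place where the continuity of $f$ is used.

\begin{lemma}\label{lem-fin}
Let $\sigma\in(\beta\vee\gamma,\eta)$ and $f\in(\GO)'$. Then $T_\sigma a$ is finite
everywhere. Moreover, any $(\eta,4)$-bump $\phi$ at $(x,k)$ belongs to
$\mathring\CG(\eta,\eta)$,
\begin{equation}\label{eq-exp}
\pair f\phi=\sum_J\mu(J)\pair\phi{\tp_J}\pair f{\tp_J},
\end{equation}
and the sum of the absolute values of the terms is $\ls(T_\eta a)_k(x)$.
\end{lemma}

\begin{proof}
Let $w_j:=K^\sigma_{0,j}(x_0,\cdot)$ and $\varepsilon:=\sigma-(\beta\vee\gamma)$. We
first claim that
\begin{equation}\label{eq-claim}
\|h\|_{\CG(\beta,\gamma)}\ls\delta^{|j|\varepsilon}
\quad\text{whenever $h$ is $(\eta,j)$-dominated by $w_j$.}
\end{equation}
Indeed, let $R:=1+d(x_0,y)$ and $D:=\delta^{0\wedge j}+d(x_0,y)$. Then
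$D\ge R\vee\delta^j$ and $\delta^j/D^2\le\delta^{|j|}$, so
$$
w_j(y)\le\frac{\delta^{|j|\varepsilon}}{V_D(x_0)}
\left(\frac{\delta^j}D\right)^\beta\left(\frac1D\right)^\gamma
\le\delta^{|j|\varepsilon}\left(1\wedge\frac{\delta^j}R\right)^\beta P_\gamma(x_0,y;1).
$$
This gives the size condition for $h$. If $d(y,y')\le R/(2A_0)$, then
$1+d(x_0,y')\sim R$, so $w_j(y')$ obeys the same bound up to a constant. The
regularity condition follows because $h$ is $(\beta,j)$-dominated by $w_j$, and
\eqref{eq-claim} is proved. The argument is also valid for
$\sigma=\beta=\gamma=\eta$. Since $P_4(x,\cdot;\delta^k)\le K^\eta_{k,k}(x,\cdot)$,
this case and \eqref{eq-base} show that $(\eta,4)$-bumps lie in
$\mathring\CG(\eta,\eta)$.

By Lemma \ref{lem-P},
$$
\sum_{J\in\wD_j}\mu(J)w_j(x_J)P_4(x_J,y;\delta^j)
\ls\int_Xw_j(z)P_{2\sigma}(z,y;\delta^j)\,d\mu(z)\ls w_j(y).
$$
Hence, by (B1), any finite sum $\sum_{J\in\wD_j}\mu(J)\lambda_J\tp_J$ with
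$|\lambda_J|\le w_j(x_J)$ is $(\eta,j)$-dominated by $Cw_j$. Summing \eqref{eq-claim}
over $j$, we obtain, for any finitely supported $\{\lambda_J\}_J$,
\begin{equation}\label{eq-syn}
\left\|\sum_J\mu(J)\lambda_J\tp_J\right\|_{\CG(\beta,\gamma)}
\ls\sup_J\frac{|\lambda_J|}{w_j(x_J)}.
\end{equation}

On an arbitrary finite set of cubes, choose $\lambda_J$ with $|\lambda_J|=w_j(x_J)$
and $\lambda_J\pair f{\tp_J}\ge0$, and apply $f$ to the sum in \eqref{eq-syn}. By
\eqref{eq-disc}, this gives $(T_\sigma a)_0(x_0)\ls\|f\|_{(\GO)'}$. By
\eqref{eq-base}, $T_\sigma a$ is then finite everywhere.

Now take $\lambda_J:=\pair\phi{\tp_J}$. Lemma \ref{lem-ao}(i) gives
$|\lambda_J|\ls K^\eta_{k,j}(x,x_J)$, which, with \eqref{eq-disc}, proves the last
assertion of the lemma. With \eqref{eq-base}, it also gives
$$
\frac{|\lambda_J|}{w_j(x_J)}\le C_{(x,k)}
\left\{\frac{\delta^j}{[\delta^{0\wedge j}+d(x_0,x_J)]^2}\right\}^{\eta-\sigma}.
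$$
The right-hand side exceeds a given positive number only if $|j|$ and $d(x_0,x_J)$
are bounded, and so only for finitely many $J$. By \eqref{eq-syn}, the series
$\sum_J\mu(J)\lambda_J\tp_J=\sum_J\pair\phi{\psi_J}\psi_J$ converges in
$\CG(\beta,\gamma)$. Its sum equals $\phi$ in $L^2(X)$, and hence everywhere by
continuity. Applying $f$, we obtain \eqref{eq-exp}, and the proof is complete.
\end{proof}

We now come to the two pointwise inequalities. For $M\in\nn$, define the sequences
$u$ and $b$ by
$$
u_k:=|Q_kf|\qquad\text{and}\qquad b_k:=\sum_{S\in\CD_{k+M}}\Big(\inf_Su_k\Big)\one_S.
$$

\begin{proposition}\label{prop-key}
Let $\sigma\in(\beta\vee\gamma,\eta)$. There is an $M_0\in\nn$ such that, for any
$M\ge M_0$ and $f\in(\GO)'$,
$$
u\ls T_\sigma a\qquad\text{and}\qquad a\ls T_\sigma b.
$$
\end{proposition}

\begin{proof}
Fix $\tau\in(\sigma,\eta)$, and recall that $T_\eta\le T_\tau\le T_\sigma$. We
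proceed in three steps.

{\it Step 1) Estimates of $u$.} Lemma \ref{lem-fin}, applied to (B2), gives
$u\ls T_\eta a$ and hence the first inequality. Applied to (B3), it gives
$$
|Q_kf(x)-Q_kf(x')|\ls[d(x,x')/\delta^k]^\eta(T_\eta a)_k(x)
\quad\text{if } d(x,x')\le\delta^k.
$$
In particular, $Q_kf$ is continuous. The cubes in $\CD_{k+M}$ have diameter
$\ls\delta^{k+M}$, and we take $M$ so large that this diameter is less than
$\delta^k$. Letting $x'$ run over the cube containing $x$, we get
\begin{equation}\label{eq-one}
u\le b+C\delta^{M\eta}T_\tau a.
\end{equation}

{\it Step 2) Estimate of $a$.} Let $I\in\wD_i$, $x\in I$, and $N\in\nn$. By (B1) and
Lemma \ref{lem-P}(i),
\begin{equation}\label{eq-near}
|\tp_I(y)|\le C_{(N)}K^\tau_{i,k}(x,y)\quad\text{if } |k-i|\le N.
\end{equation}
As $N$ is arbitrary, Lemmas \ref{lem-comp} and \ref{lem-fin} show that, for every $k$,
$$
\int_X|\tp_I|(T_\eta a)_k\,d\mu\le C_{(i,k)}(T_\sigma T_\eta a)_i(x)<\infty.
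$$
We may therefore take $\phi=Q_k(y,\cdot)$ in \eqref{eq-exp} and integrate term by
term against $\tp_I(y)$:
\begin{equation}\label{eq-mat}
\pair{Q_kf}{\tp_I}=\sum_J\mu(J)\pair{Q_k\tp_J}{\tp_I}\pair f{\tp_J}.
\end{equation}
By Lemma \ref{lem-ao}(ii), Lemma \ref{lem-P}(i), and \eqref{eq-disc},
\begin{equation}\label{eq-far}
\sum_J\mu(J)|\pair{Q_k\tp_J}{\tp_I}\pair f{\tp_J}|
\ls\delta^{|k-i|(\eta-\tau)}(T_\tau a)_i(x),
\end{equation}
which is summable in $k$. So we may sum \eqref{eq-mat} over $k$ and interchange the
two sums. By Definition \ref{def-ati}(i) and orthonormality,
$\sum_k\mu(J)\pair{Q_k\tp_J}{\tp_I}$ equals $1$ if $J=I$ and $0$ otherwise. Thus
$$
\pair f{\tp_I}=\sum_k\pair{Q_kf}{\tp_I}.
$$
We bound the terms with $|k-i|\le N$ by \eqref{eq-near}, and the others by
\eqref{eq-mat} and \eqref{eq-far}. Since $a_i$ vanishes outside the cubes in $\wD_i$,
the result is
\begin{equation}\label{eq-two}
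a\le C_{(N)}T_\tau u+C\delta^{N(\eta-\tau)}T_\tau a.
\end{equation}

{\it Step 3) Absorption.} Apply $T_\sigma$ to \eqref{eq-two} and to \eqref{eq-one},
and use Lemma \ref{lem-comp}:
$$
T_\sigma a\le C_{(N)}T_\sigma u+C\delta^{N(\eta-\tau)}T_\sigma a
\le C_{(N)}T_\sigma b+\left[C'_{(N)}\delta^{M\eta}+C\delta^{N(\eta-\tau)}\right]T_\sigma a.
$$
None of the constants depends on $M$ or $f$, and $C$ does not depend on $N$. Choose
first $N$ and then $M_0$ so that the bracket is at most $1/2$ for $M\ge M_0$. Since
$T_\sigma a$ is finite by Lemma \ref{lem-fin}, we conclude that
$T_\sigma a\le2C_{(N)}T_\sigma b$. Finally, $a\ls T_\sigma a$ because
$K^\sigma_{i,i}(x,y)\sim1/\mu(I)$ for $x,y\in I\in\wD_i$. Proposition \ref{prop-key}
is proved.
\end{proof}

It remains to bound $T_\sigma$ on step functions. Let $\|\cdot\|$ stand for
$\|\cdot\|_{\ell^q_s(L^p)}$ in case (i) of Theorem \ref{thm-main} and for
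$\|\cdot\|_{L^p(\ell^q_s)}$ in case (ii), and let $p_*$ be as in Remark
\ref{rem-range}.

\begin{lemma}\label{lem-max}
Let $\omega_0(1/p_*-1)_+-\sigma<s<\sigma$ and $M\in\nn$. If each $g_k\ge0$ is
constant on every cube in $\CD_{k+M}$, then $\|T_\sigma g\|\le C_{(M)}\|g\|$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $M$. Choose $\omega>\omega_0$ and
$\rho\in(0,1\wedge p_*)$ such that $\kappa:=\omega(1/\rho-1)<\sigma+s$. Then also
$\kappa<2\sigma$.

Let $r\ge\delta^k$ and $y\in B(x,r)$. The cube $S\in\CD_{k+M}$ containing $y$ lies in
$B(x,Cr)$, and $V_{Cr}(x)\ls(r/\delta^k)^\omega\mu(S)$. Hence
$g_k(y)=[m_S(g_k^\rho)]^{1/\rho}\ls(r/\delta^k)^{\omega/\rho}\CM_\rho g_k(x)$.
Writing $g_k=g_k^{1-\rho}g_k^\rho$ and using this bound on the first factor, we get
$$
m_{B(x,r)}(g_k)\ls(r/\delta^k)^\kappa\CM_\rho g_k(x).
$$
Insert this, with $r=2^l\delta^{i\wedge k}$, into Lemma \ref{lem-P}(ii). The series
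in $l$ converges because $\kappa<2\sigma$, and so
$$
\delta^{-is}(T_\sigma g)_i
\ls\sum_k\delta^{-is+|i-k|\sigma-(k-i)_+\kappa}\CM_\rho g_k
\le\sum_{n\in\zz}\delta^{|n|\varepsilon}\,\delta^{-(i+n)s}\CM_\rho g_{i+n},
$$
where $\varepsilon:=(\sigma-s)\wedge(\sigma+s-\kappa)>0$. The unweighted quasi-norms
of $\ell^q(L^p)$ and $L^p(\ell^q)$ are invariant under shifts of the level, and their
powers of order $1\wedge p\wedge q$ are subadditive. Therefore
$\|T_\sigma g\|\ls\|\{\CM_\rho g_k\}_k\|$, and Lemma \ref{lem-fs} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose $\sigma\in(\beta\vee\gamma,\eta)$ so close to $\eta$ that
$\omega_0(1/p_*-1)_+-\sigma<s<\sigma$, and fix $M\ge M_0$. Lemma \ref{lem-max}
applies to both $a$ and $b$. Together with Proposition \ref{prop-key} and $b\le u$,
it gives
\begin{equation}\label{eq-chain}
\|u\|\ls\|T_\sigma a\|\ls\|a\|\ls\|T_\sigma b\|\ls\|b\|\le\|u\|.
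\end{equation}
Thus $\|u\|\sim\|a\|$, which is the assertion in both (i) and (ii).
\end{proof}

\begin{remark}\label{rem-sand}
Since $\|a\|$ does not involve $\{Q_k\}_k$, the independence of the spaces from the
exp-ATI, first proved in \cite{whhy21}, is here a consequence of the theorem.
Moreover, \eqref{eq-chain} shows that
\begin{equation}\label{eq-sand}
\|v\|\sim\|a\|\quad\text{whenever}\quad b\ls v\ls T_\sigma a.
\end{equation}
For example, let $v_k(x):=[m_{B(x,\delta^k)}(u_k^q)]^{1/q}$. Then $b\ls v$, because
$B(x,\delta^k)$ contains the cube in $\CD_{k+M}$ through $x$ and has comparable
measure. Also $v\ls T_\sigma a$, by Proposition \ref{prop-key} and Lemma
\ref{lem-P}(i). This recovers the Lusin area function characterization
\cite[Theorem 6.1]{hwyy21}.
\end{remark}

\section{Inhomogeneous counterparts}\label{s4}

In this section, $\mu(X)$ may be finite or infinite. By
\cite[Theorems 6.1 and 7.1]{ah13}, there are real functions $\{\Phi_I\}_{I\in\CD_0}$,
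satisfying \eqref{eq-wave} with $k=0$, which together with
$\{\psi_I:\ I\in\wD_k,\ k\in\zz_+\}$ form an orthonormal basis of $L^2(X)$. For
$f\in(\CG_0^\eta(\beta,\gamma))'$ with $\beta,\gamma\in(0,\eta)$, we now let
$$
a_0:=\sum_{I\in\CD_0}\frac{|\pair f{\Phi_I}|}{\sqrt{\mu(I)}}\one_I
\qquad\text{and}\qquad
a_k:=\sum_{I\in\wD_{k-1}}\frac{|\pair f{\psi_I}|}{\sqrt{\mu(I)}}\one_I\quad(k\in\nn).
$$

\begin{definition}\label{def-ibtl}
An \emph{exp-IATI} is a sequence $\{Q_k\}_{k\in\zz_+}$ satisfying Definition
\ref{def-ati} with $\zz_+$ in place of $\zz$, except that the two integrals in (v)
equal $1$ when $k=0$. Fix $N_0,j_0\in\nn$. Let
$v_k:=\sum_{S\in\CD_{k+j_0}}m_S(|Q_kf|)\one_S$ for $k\le N_0$, and $v_k:=|Q_kf|$ for
$k>N_0$. Define
$$
\|f\|_{B^s_{p,q}(X)}:=\left[\sum_{k=0}^{N_0}\|v_k\|_{L^p(X)}^p\right]^{1/p}
+\|\{v_k\}_{k>N_0}\|_{\ell^q_s(L^p)},
$$
and define $\|f\|_{F^s_{p,q}(X)}$ in the same way with $L^p(\ell^q_s)$ in the last
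term.
\end{definition}

In \cite{hwyy21}, $N_0$ and $j_0$ are large integers supplied by a reproducing
formula; here they are arbitrary. As in Remark \ref{rem-range}, the next theorem
contains \cite[Theorem 7.4]{hwyy21}.

\begin{theorem}\label{thm-inh}
Let $f\in(\CG_0^\eta(\beta,\gamma))'$. If $s$, $p$, and $q$ are as in Theorem
\ref{thm-main}(i) or (ii), then, respectively,
$$
\|f\|_{B^s_{p,q}(X)}\sim\|a_0\|_{L^p(X)}+\|\{a_k\}_{k\in\nn}\|_{\ell^q_s(L^p)}
\quad\text{or}\quad
\|f\|_{F^s_{p,q}(X)}\sim\|a_0\|_{L^p(X)}+\|\{a_k\}_{k\in\nn}\|_{L^p(\ell^q_s)},
$$
with constants independent of $f$.
\end{theorem}

\begin{proof}
In Section \ref{s3}, let all levels run over $\zz_+$. Use as wavelets of level $0$
the functions $\Phi_I$, $I\in\CD_0$, and as wavelets of level $k\in\nn$ the functions
$\psi_I$, $I\in\wD_{k-1}$. Replace $\mathring\CG$ by $\CG$, and do not require bumps
of level $0$ to have integral zero. Then (B1), (B2), and (B3) remain true.

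Apart from membership in $\mathring\CG$, vanishing integrals were used twice. Lemma
\ref{lem-ao}(i) used that of the bump of level $j\ge k$. If $j=0$, then $k=0$, and the
estimate follows from Lemma \ref{lem-P}(iii) alone. Lemma \ref{lem-ao}(ii) used that
of $h$. This is now needed only if $i\wedge k\ge1$, and then it follows from
Definition \ref{def-ati}(v) as before. Hence Proposition \ref{prop-key},
\eqref{eq-chain}, and \eqref{eq-sand} hold with the same proofs.

Take $M\ge M_0\vee j_0$. Each cube in $\CD_{k+M}$ lies in a cube in $\CD_{k+j_0}$ of
comparable measure, so $b\ls v$. By Lemma \ref{lem-P}(i), the values of
$(T_\sigma a)_k$ on a cube in $\CD_{k+j_0}$ are comparable, so $u\ls T_\sigma a$
implies $v\ls T_\sigma a$. By \eqref{eq-sand}, $\|v\|\sim\|a\|$. Separating finitely
many levels changes these quasi-norms only by bounded factors, and Theorem
\ref{thm-inh} follows.
\end{proof}

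\end{document}
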